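\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\ee}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem*{theorem}{Theorem}
\newtheorem*{corollary}{Corollary}

\begin{document}

\title{Stability of quartic phonobreathers at finite coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Phonobreathers are nonlinear waves of oscillator chains with a constant phase difference $\alpha$ between adjacent sites. The multibreather stability theorem describes their stability only for infinitesimal coupling, and for the hard $\phi^4$ potential it gives no answer at $\alpha=\pi/2$. For this potential we prove a necessary and sufficient condition at finite coupling and amplitude. The wave is spectrally stable on the infinite chain if and only if the Hessian determinant of its averaged Lagrangian is not positive. The result covers every frequency $\omega$ and the whole branch of solutions when $\pi/3\le\alpha\le\pi$, and an explicit range of couplings when $\alpha<\pi/3$. Phonobreathers with $\alpha\ge\pi/2$ are unstable at all positive couplings. Those with $\pi/3\le\alpha<\pi/2$ remain stable along the whole branch exactly when $\omega\tan(\alpha/2)\le1$.
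\end{abstract}

\section{Introduction}

Lattices of coupled anharmonic oscillators support a large variety of time-periodic solutions. In 1994, MacKay and Aubry showed how to obtain them by continuation from the anti-continuous limit, where the oscillators are independent \cite{MA94}. The solutions with every site excited are known as {\em phonobreathers}. When the phase advances by a constant $\alpha$ from one site to the next, a phonobreather is a periodic travelling wave, which in general carries energy along the chain \cite{A97,CA97}. Periodic travelling waves have also been constructed at finite coupling by variational and fixed point methods \cite{Herrmann,HK}.

Their stability is understood in two limits. Close to the anti-continuous limit, Aubry's band theory \cite{A97} leads to the multibreather stability theorem (MST) \cite{ACSA03}. Further low-coupling results can be found in \cite{KK09,CKKA,PS12}. Cuevas, Archilla and Romero \cite{CAR} applied the MST to phonobreathers with Morse and $\phi^4$ potentials, and explored finite couplings numerically. In the opposite limit of small amplitude, the modulational instability of lattice waves has been studied with envelope and rotating wave approximations \cite{KP92,DDP97}.

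Between these limits, the main tool is Whitham's modulation theory \cite{Whitham}. Kabil and Rodrigues \cite{KR} proved, for waves commensurate with the lattice, that weak hyperbolicity of the modulation equations is necessary for stability. This condition only tests long perturbations, and it need not be sufficient: the continuous Klein--Gordon equation has unstable waves that satisfy it \cite{JMMP}. We know of no earlier necessary and sufficient condition for Klein--Gordon phonobreathers when neither the coupling nor the amplitude is small.

This paper has two aims. The first is to prove that, for the hard $\phi^4$ chain, Whitham's condition is sufficient as well as necessary under an explicit non-resonance condition, which always holds for $\alpha\ge\pi/3$. The second is to determine the resulting stability regions. This settles the case $\alpha=\pi/2$, proves the instability observed in \cite{CAR} for $\alpha>\pi/2$, and corrects two conclusions drawn there from the numerics.

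Section \ref{sec:model} introduces the model and its linearization. Section \ref{sec:an} recalls the low-coupling result, and then states and proves the stability theorem. Section \ref{sec:diag} describes the stability regions and compares them with the published numerical results. Section \ref{sec:conc} contains the conclusions. The branch of solutions is constructed in the Appendix.

\section{Model setup}\label{sec:model}

\subsection{Dynamical equations and energy flux}

The chain obeys
\begin{equation}\label{eq:dyn}
\ddot u_n+u_n+u_n^3+\ee(2u_n-u_{n+1}-u_{n-1})=0 ,
\end{equation}
either for $n\in\mathbb Z$ or on a ring of $N$ sites. We study the solutions
\[
u_n(t)=\omega\,U(\omega t+n\alpha),\qquad \omega>1,\quad 0\le\alpha\le\pi,
\]
with $U$ of period $2\pi$. On a ring, $N\alpha$ must be a multiple of $2\pi$. Let
\[
\mu=\omega^{-2},\qquad \delta=\ee/\omega^2,\qquad p=\delta\sin\alpha,\qquad \kappa=\delta\cos\alpha .
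\]
The profile $U(\theta)$ then satisfies $MU=U^3$, where $M$ multiplies the harmonic $e^{\ii k\theta}$ by
\[
m_k=k^2-\mu-4\delta\sin^2(k\alpha/2).
\]
We write $m=m_1$, so that $m<1$. We have $m>0$ exactly when
\[
\ee<\ee_c=\frac{\omega^2-1}{4\sin^2(\alpha/2)} ,
\]
with $\ee_c=\infty$ for $\alpha=0$. Since $|\sin kx|\le k|\sin x|$,
\begin{equation}\label{eq:mk}
k^2m\le m_k\le k^2\qquad(k\ge1).
\end{equation}

We work in the space $X$ of square integrable functions with odd harmonics only, with the product $\ip{f}{g}=\pi^{-1}\int_0^{2\pi}\bar fg\,\mathrm d\theta$. An even function in $X$ is written $v=\sum v_k\cos k\theta$, where $k=1,3,5,\dots$, so that $\|v\|^2=\sum|v_k|^2$.

The critical coupling $\ee_c$ was obtained in \cite{CAR} within the rotating wave approximation. The following result, proved in the Appendix, shows that it is exact. Throughout the paper, decimal constants are rounded bounds that can be checked by hand.

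\begin{proposition}\label{prop:ex}
For $0\le\ee<\ee_c$ there is a smooth solution $U=a\Phi$, with $\Phi=\sum b_k\cos k\theta$, $b_1=1$ and $b_k\ge0$, which depends continuously on $(\omega,\alpha,\ee)$ and has these properties.
\begin{enumerate}
\item[(i)] $0.85\,m\le a^2\le\frac43m$.
\item[(ii)] The numbers $f_k=m_kb_k/m$ satisfy $\tau:=\sum_{k\ge3}f_k^2\le0.192$.
\item[(iii)] Let $\ell=2$ or $3$. On functions containing only the harmonics $|k|=\ell,\ell+2,\dots$, the quadratic form of $3U^2$ is bounded above by the multiplier equal to $2.95\,m$ for $|k|=\ell$ and to $5.45\,m$ for $|k|>\ell$.
\end{enumerate}
\end{proposition}

The operator $K=M-3U^2$ on $X$ satisfies
\begin{equation}\label{eq:KPhi}
K\Phi=-2M\Phi,\qquad K\Phi'=0 .
\end{equation}
By \eqref{eq:mk} and (iii), it is positive on the harmonics $|k|\ge3$, a subspace of codimension two. Hence $K$ has one negative eigenvalue, its kernel is spanned by $\Phi'$, and it is invertible on even functions. The solution is therefore locally unique among even functions in $X$. At $\ee=0$ it is the orbit of frequency $\omega$ of an isolated oscillator, so this is the branch continued from the anti-continuous limit.

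The averaged Lagrangian is the time average
\[
\A(\omega,\alpha)=\overline{\tfrac12\dot u_n^2-\tfrac12u_n^2-\tfrac14u_n^4-\tfrac\ee2(u_{n+1}-u_n)^2},
\]
taken at fixed $\ee$. Its derivatives give the action per site, $\A_\omega$, and the energy flux of \cite{CAR}, $J_0=-\omega\A_\alpha$. As a map from $H^2$ to $L^2$, $M$ is $C^1$ in $(\omega,\alpha)$. Thus the profile is $C^1$ and, because it is a critical point of the average, $\A$ is $C^2$. We define
\[
\Delta=\A_{\omega\omega}\A_{\alpha\alpha}-\A_{\omega\alpha}^2 .
\]
Whitham's equations are weakly hyperbolic when $\Delta\le0$.

\subsection{Linear stability equations}

With time measured in units of $1/\omega$, a perturbation obeys
\begin{equation}\label{eq:lin}
\ddot\xi_n+[\mu+3U^2(t+n\alpha)]\xi_n+\delta(2\xi_n-\xi_{n+1}-\xi_{n-1})=0 .
\end{equation}
We call the phonobreather {\em stable} if the spectrum of the monodromy $\M$ of \eqref{eq:lin} on $\ell^2\times\ell^2$ lies on the unit circle, and {\em unstable} otherwise.

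As in other studies of lattice waves \cite{KR,RG}, translation symmetry reduces the problem to one wavenumber $q$ at a time. Put $D=-\ii\partial_\theta$ and define, on $X$,
\[
\K(\sigma,q)=(D+\sigma)^2-P_q,\qquad P_q=\mu+4\delta\sin^2\frac{\alpha D+q}{2}+3U^2 .
\]
We call $\sigma\in\mathbb C$ a {\em root} for $q$ if $\K(\sigma,q)$ has a kernel.

\begin{lemma}\label{lem:bloch}
The spectrum of $\M$ is the set of numbers $e^{2\pi\ii\sigma}$, where $\sigma$ is a root for some $q$. Here $q\in\mathbb R$ for the infinite chain and $q\in2\pi\mathbb Z/N$ for a ring.
\end{lemma}

\begin{proof}
The coefficients of \eqref{eq:lin} have period $\pi$, so $\M$ is the square of the half-period map $\M_{1/2}$. Consider the left side of \eqref{eq:lin} as an operator from $H^2([0,\pi];\ell^2)$ to $L^2([0,\pi];\ell^2)$, with the condition $(\xi,\dot\xi)(\pi)=-e^{\ii\pi\sigma}(\xi,\dot\xi)(0)$. A suitable force takes zero initial data to any final state. By variation of constants, this operator is therefore invertible if and only if $\M_{1/2}+e^{\ii\pi\sigma}$ is invertible.

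The substitution $\xi_n=e^{\ii\sigma t}\phi_n(t+n\alpha)$, with $\phi_n\in X$, makes the operator invariant under shifts of $n$. The Fourier transform in $n$ turns it into the family $-\K(\sigma,q)$. These operators are Fredholm of index zero, and they are periodic and norm continuous in $q$. So the whole operator is invertible exactly when none of them has a kernel.
\end{proof}

For real $\sigma$, the operator $\K(\sigma,q)$ is self-adjoint, with eigenvalues $\lambda_1\le\lambda_2\le\dots$ Up to the factor $-\omega^2$, these are Aubry's bands. With $s=\sin q$ and $h=1-\cos q$, we have
\begin{equation}\label{eq:expand}
\K(\sigma,q)=K+2(\sigma D-\delta s\sin\alpha D)+\sigma^2-2\delta h\cos\alpha D .
\end{equation}

\section{Analytical results}\label{sec:an}

\subsection{Previous results}

The MST gives the displacement of the bands to first order in $\ee$, for a fixed number of sites. For \eqref{eq:dyn}, the conclusion of \cite{CAR} is that phonobreathers are stable at low coupling if $\alpha<\pi/2$ and unstable if $\alpha>\pi/2$. The argument does not say how low the coupling must be, and the sign of the relevant coefficient is checked numerically. At $\alpha=\pi/2$ this coefficient vanishes and no prediction is made.

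For finite coupling, the numerical study in \cite{CAR} reaches two further conclusions:
\begin{enumerate}
\item[(N1)] for $\alpha\ne\pi/2$, the stability does not change with $\ee$;
\item[(N2)] for $\alpha=\pi/2$, it depends on the frequency, even for infinitesimal $\ee$.
\end{enumerate}
We return to both in Section \ref{sec:diag}. Neither the MST nor these observations are used in the proofs.

\subsection{Stability theorem at finite coupling}

We assume the non-resonance condition
\begin{equation}\label{eq:NR}
2\ee(3\cos\alpha-1)\le\omega^2+2,\qquad\text{or equivalently}\qquad \mu+4\delta+3m\le4 .
\end{equation}
If $\alpha\ge\pi/3$, it holds for every $\ee<\ee_c$, because then $3\cos\alpha-1\le\frac12$ and $\ee_c\le\omega^2-1$.

\begin{theorem}
Let $\omega>1$, $0\le\alpha\le\pi$ and $0<\ee<\ee_c$, and assume \eqref{eq:NR}. Then $\A_{\omega\omega}>0$, and the phonobreather of Proposition \ref{prop:ex} has the following properties.
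\begin{enumerate}
\item[(a)] If $\Delta\le0$, it is stable on the infinite chain and on every ring.
\item[(b)] If $\Delta>0$, it is unstable on the infinite chain and on all sufficiently long rings. In the time of \eqref{eq:dyn}, perturbations of small wavenumber $q$ grow at the rate $|q|\sqrt\Delta/\A_{\omega\omega}+O(q^2)$.
\item[(c)] With $m=1-[1+4\ee\sin^2(\alpha/2)]/\omega^2$,
\begin{align*}
\ee\sin^2\alpha\le\omega^2\cos\alpha\quad&\Longrightarrow\quad\Delta<0,\\
\ee\sin^2\alpha\ge(1+4m)\,\omega^2\cos\alpha\quad&\Longrightarrow\quad\Delta>0 .
\end{align*}
\end{enumerate}
\end{theorem}

The proof has three parts. We first show that, for each $q$, only two roots matter, so that one real root is enough for stability. This is a form of Aubry's method of counting band crossings. We then estimate the band $\lambda_2$ near $q=0$, which gives (b) and (c). Finally, we use the long-wave perturbation to construct test functions for every $q$, which gives (a). The hypotheses of the theorem are assumed in the rest of this section.

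\subsection{Counting the roots}

\begin{lemma}\label{lem:count}
If for each real $q$ there is a $\sigma\in(-1,1)$ with $\lambda_2(\sigma,q)\le0$, then all roots are real.
\end{lemma}

\begin{proof}
Fix $q$ and put $P=P_q\ge\mu$. On the lines $\sigma=\pm1+\ii\gamma$, $\gamma\in\mathbb R$, label the harmonics by the even integers $j=k\pm1$. Split $\phi=\phi_0+\phi_\perp$ according to whether $j=0$ or $j\neq0$. By \eqref{eq:NR} and Proposition \ref{prop:ex}(iii) with $\ell=2$, the block $P_{\perp\perp}$ is bounded by the multiplier equal to $4-0.05m$ for $|j|=2$ and to $7$ for $|j|\ge4$. Thus
\begin{equation}\label{eq:Pperp}
P_{\perp\perp}\le\vartheta j^2\qquad\text{with }\vartheta<1 .
\end{equation}
In particular, $\K(1,q)$ is positive on a subspace of codimension one, so $\lambda_2(1,q)>0$.

Suppose that $\K\phi=0$ on one of the two lines. Eliminating $\phi_0$ gives
\[
(j+\ii\gamma)^2\phi_\perp=\tilde P\phi_\perp,\qquad
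\tilde P=P_{\perp\perp}-\frac{P_{\perp0}P_{0\perp}}{P_{00}+\gamma^2}.
\]
Since $P>0$, we have $0\le\tilde P\le\vartheta j^2$. Together with $|j+\ii\gamma|\ge|j|$, this gives $\|j\phi_\perp\|\le\vartheta\|j\phi_\perp\|$, and hence $\phi=0$. There are also no roots with $|\mathrm{Im}\,\sigma|^2>\|P\|$.

Both arguments apply when $P$ is replaced by $(1-\beta)P+\beta/4$, $0\le\beta\le1$. The roots are the eigenvalues of
\[
\begin{pmatrix}-D&1\\P&-D\end{pmatrix},
\]
which has compact resolvent. Their total multiplicity in the strip $|\mathrm{Re}\,\sigma|<1$ is therefore independent of $\beta$ \cite{Kato}. At $\beta=1$ the strip contains only the simple roots $\pm\frac12$, so this multiplicity is two.

By hypothesis and continuity, $\lambda_2(\cdot,q)$ vanishes somewhere in $(-1,1)$, so one root in the strip is real. Non-real roots occur in conjugate pairs, since $\K(\bar\sigma,q)=\K(\sigma,q)^*$. Hence both roots are real. Finally, $\K(\sigma+2,q+2\alpha)$ is unitarily equivalent to $\K(\sigma,q)$, so every root can be moved into the closed strip.
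\end{proof}

\subsection{Long-wavelength perturbations}

\subsubsection{The curvature of the band}

Define
\[
\nu=\sum k^2b_k^2,\qquad W=\ip{\Phi}{M\Phi},\qquad \tk=\delta\sum k^2b_k^2\cos k\alpha .
\]
For real $c$, let $g$ be the even function with $g_k=2k(ck-\delta\sin k\alpha)b_k$, and set
\begin{equation}\label{eq:Q}
Q(c)=\nu c^2-\tk-\ip{g}{K^{-1}g}.
\end{equation}
This is a quadratic polynomial in $c$, and it has two meanings.

First, $\lambda_2(0,0)=0$ is a simple eigenvalue, with the odd eigenfunction $\psi=D\Phi$. It continues analytically to small complex $(\sigma,q)$. For $\sigma=cq$, the first-order part of \eqref{eq:expand} maps $\psi$ to the even function $qg$. Second-order perturbation theory then gives
\begin{equation}\label{eq:curv}
\nu\lambda_2(cq,q)=q^2Q(c)+O(q^3).
\end{equation}

Second, differentiate $\A$ along the line through $(\omega,\alpha)$ with direction $(\omega c,1)$. The first and second derivatives of the symbol $\omega^2m_k$ are $2\omega^2k(ck-\delta\sin k\alpha)$ and $2\omega^2k^2(c^2-\delta\cos k\alpha)$. The derivative of the profile $\omega U$ is $-\omega aK^{-1}g$. Therefore
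\begin{equation}\label{eq:Hess}
\omega^2c^2\A_{\omega\omega}+2\omega c\,\A_{\omega\alpha}+\A_{\alpha\alpha}=\tfrac12\omega^4a^2Q(c).
\end{equation}

\subsubsection{Bounds on the harmonics}

By \eqref{eq:NR}, $m_k\ge k^2-4+3m\ge5$ for $k\ge3$. Combining this with \eqref{eq:mk}, the numbers $x_k=k^2m/m_k$ satisfy
\[
m\le x_k\le\bar x:=\min\Big\{1,\frac{9m}{5+3m}\Big\}\qquad(k\ge3).
\]
For $0<m<1$ we have
\begin{equation}\label{eq:xbar}
\bar x^2\le1.2m,\qquad(1+4m)\bar x^2\le\min\{5.2m,\ 6.24m^2\},\qquad(3-2m)\bar x\le1.5 .
\end{equation}
In each of the bounds on $\bar x^2$, the ratio of the two sides is largest at $m=5/6$, where it equals one. The last bound follows from $18m^2-22.5m+7.5>0$.

Since $k^2b_k=x_kf_k$,
\[
S:=\sum_{k\ge3}k^3b_k^2\le\tau\bar x^2/3\le0.077m .
\]
Using also $|\cos k\alpha|\le k|\cos\alpha|$ for odd $k$, and $m\le W\le m(1+\tau/9)$, we obtain
\begin{equation}\label{eq:mom}
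1\le\nu\le1+0.026m,\qquad m\le W\le1.022m,\qquad|\tk-\kappa|\le0.077m|\kappa| .
\end{equation}

\begin{lemma}\label{lem:inv}
Let $r=\sum_{k\ge3}r_k\cos k\theta$ be real, and let $v=K^{-1}r$. Then
\begin{gather*}
0\le\ip rv\le\tfrac15\|r\|^2,\qquad \sum_{k\ge3}(k+1)v_k^2\le\tfrac4{25}\|r\|^2,\\
|\ip\Phi r|\le\tfrac15m\sqrt\tau\,\|r\|,\qquad|v_1|\le0.3\sqrt\tau\,\|r\| .
\end{gather*}
\end{lemma}

\begin{proof}
Write $v=v_1\cos\theta+w$. Proposition \ref{prop:ex}(iii) and $m_k\ge k^2-4+3m$ give
\[
\ip w{Kw}\ge\tfrac54\sum_{k\ge3}(k+1)v_k^2\ge5\|w\|^2 .
\]
Because $b_k\ge0$, we have $K_{11}:=\ip{\cos\theta}{K\cos\theta}\le m-\frac94a^2<0$. The first harmonic of $Kv$ vanishes, so
\[
\ip rw=\ip rv=\ip w{Kw}-K_{11}v_1^2\ge\ip w{Kw}.
\]
This gives $\|w\|\le\|r\|/5$ and the first two bounds. The third follows from $b_k=mf_k/m_k\le mf_k/5$. The fourth follows from the third and from $\ip\Phi r=-2m(v_1+\sum_{k\ge3}f_kv_k)$, which is a consequence of \eqref{eq:KPhi}.
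\end{proof}

\subsubsection{Sign of the curvature}

Write $c=p+y$, and let $\zeta_k=1-\sin k\alpha/(k\sin\alpha)$, with $\zeta_k=0$ if $\sin\alpha=0$. We claim that $0\le\zeta_k\le1.4$ for odd $k$. By symmetry we may take $\alpha\le\pi/2$. Then $\sin k\alpha<0$ requires $\alpha>\pi/k$, in which case $k\sin\alpha\ge3\sin(\pi/3)>2.5$. This proves the claim.

Since $g_k=2x_kf_k(y+p\zeta_k)$ and $(M\Phi)_k=mf_k$, we can write
\begin{equation}\label{eq:r}
g=\frac{2y}{m}M\Phi+r,\qquad r_k=2f_k\big[x_k\zeta_kp-(1-x_k)y\big],
\end{equation}
with $r_1=0$. Inserting this in \eqref{eq:Q} and using \eqref{eq:KPhi},
\begin{align}
Q+\tk&=\nu(p+y)^2+\frac{2W}{m^2}y^2+\frac{2y}m\ip\Phi r-\ip r{K^{-1}r}\label{eq:Q1}\\
&=\nu(p+y)^2+\frac{2W}{m^2}y^2-\rho_0p^2+2\rho_1py+\rho_2y^2 .\label{eq:Q2}
\end{align}
To define and estimate the $\rho_i$, write $r=pr'+yr''$, where $\|r'\|\le2.8\sqrt\tau\,\bar x$ and $\|r''\|\le2\sqrt\tau(1-m)$. Lemma \ref{lem:inv} and \eqref{eq:xbar} give
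\begin{align*}
0\le\rho_0&\le\tfrac15\|r'\|^2\le0.302\,\bar x^2,\\
|\rho_1|&\le\tfrac15\|r'\|\,(\sqrt\tau+\|r''\|)\le0.56\,\tau\bar x(3-2m)\le0.162,\\
|\rho_2|&\le\tfrac15\|r''\|\,(2\sqrt\tau+\|r''\|)\le0.31(1-m).
\end{align*}
The leading coefficient of $Q$ is thus at least $2/m$. By \eqref{eq:Hess}, $\A_{\omega\omega}>0$, and $\Delta$ has the sign of $\min Q$. By \eqref{eq:Q2}, the minimum is attained at
\begin{equation}\label{eq:ymin}
y=-\frac{(\nu+\rho_1)\,p}{\nu+2W/m^2+\rho_2}\in[-0.6\,mp,\,0].
\end{equation}
For every $y$ in this interval, the bracket in \eqref{eq:r} is at most $1.4p$ in modulus. It is also at most $[1.4\bar x+0.6m(1-m)]p\le1.77\sqrt m\,p$. Therefore
\begin{equation}\label{eq:rnorm}
\|r\|\le\min\{1.23,\ 1.56\sqrt m\}\,p .
\end{equation}

\begin{lemma}\label{lem:Q}
$\displaystyle\frac{1+0.17m}{1+4m}\,p^2\le\min Q+\tk\le(1-0.2m)\,p^2$.
\end{lemma}

\begin{proof}
For the upper bound, take $y=-mp/3$ in \eqref{eq:Q1}. The four terms are at most $(1-0.529m)p^2$, $0.228mp^2$, $0.072mp^2$ and $0$, respectively.

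For the lower bound, \eqref{eq:Q2} gives
\[
Q+\tk\ge(1-0.302\bar x^2)p^2-2(1.162)\,p|y|+\frac{2+0.69m+0.31m^2}{m}\,y^2 .
\]
We have $2+0.69m+0.31m^2\ge\frac35(1+4m)$, because five times the difference is $(1-m)(7-1.55m)$. Minimizing over $|y|$ and using \eqref{eq:xbar}, the right side is at least
\[
p^2\Big[1-\frac{(1.571+2.251)\,m}{1+4m}\Big]\ge\frac{1+0.17m}{1+4m}\,p^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of (b) and (c)]
The two hypotheses in (c) read $p^2\le\kappa$ and $p^2\ge(1+4m)\kappa$. Note that $p$ and $\kappa$ do not vanish together. In the first case $\kappa>0$, and Lemma \ref{lem:Q} and \eqref{eq:mom} give $\min Q\le-0.123m\kappa<0$. In the second case, they give $\min Q\ge0.093m\kappa>0$ if $\kappa>0$. If $\kappa\le0$, then $\tk\le0.923\kappa$, and again $\min Q>0$. This proves (c).

If $\Delta>0$, then $Q$ has two simple non-real zeros $c_\pm$. The implicit function theorem, applied to $q^{-2}\lambda_2(cq,q)$ with the help of \eqref{eq:curv}, yields roots $\sigma=c_\pm q+O(q^2)$. By \eqref{eq:Hess}, $\omega|\mathrm{Im}\,c_\pm|=\sqrt\Delta/\A_{\omega\omega}$. Lemma \ref{lem:bloch} now gives (b), with $q=2\pi/N$ on a ring.
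\end{proof}

\subsection{Perturbations of arbitrary wavelength}

It remains to prove (a). Suppose that $\Delta\le0$, and let $c=p+y$ minimize $Q$, so that $Q(c)\le0$. Part (c) and \eqref{eq:ymin} imply
\begin{equation}\label{eq:known}
\kappa>0,\qquad p^2\le(1+4m)\kappa,\qquad0\le c\le p .
\end{equation}

We also need bounds on $p$. Put $d=\delta(1-\cos\alpha)$, so that $p^2=d(2\delta-d)$ and $d\le(1-m)/2$. By \eqref{eq:NR}, $\delta\le1-3m/4$. Hence $p^2\le(1-m)(3-2m)/4$, and
\begin{equation}\label{eq:p}
p^2\le\tfrac34,\qquad mp^2\le\tfrac2{15},\qquad m^2p^2\le\tfrac1{15}.
\end{equation}
The last two bounds follow by evaluating the polynomials at their maxima, $m=(5-\sqrt7)/6$ and $m=(15-\sqrt{33})/16$.

\subsubsection{Test functions}

Fix any real $q$, and choose $\sigma=cs=c\sin q$, which lies in $(-1,1)$. Then \eqref{eq:expand} becomes
\[
\K=K+sB+R,\qquad B=2(cD-\delta\sin\alpha D),\qquad R=c^2s^2-2\delta h\cos\alpha D .
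\]
The operator $B$ exchanges even and odd functions, and $B\psi=g$. The operators $K$ and $R$ preserve parity. Let
\[
\chi=-K^{-1}g=\frac ym\Phi-K^{-1}r .
\]
For $z\in\mathbb C$, take $\phi=\psi+\eta$ with the even function $\eta=s\chi+z\Phi$. Since $2h=s^2+h^2$,
\[
\ip\psi{R\psi}=s^2(\nu c^2-\tk)-h^2\tk .
\]
Completing the square and using \eqref{eq:KPhi},
\[
2s\,\mathrm{Re}\ip g\eta+\ip\eta{K\eta}=-s^2\ip g{K^{-1}g}-2W|z|^2 .
\]
These relations give the exact identity
\begin{equation}\label{eq:key}
\ip\phi{\K\phi}=s^2Q(c)-h^2\tk-2W|z|^2+\ip\eta{R\eta}.
\end{equation}
The first three terms are not positive. We show that the second and third absorb the last one.

\subsubsection{Estimate of the remainder}

Let $\Theta=\max\{c^2-\kappa,0\}$. We have $s^2\le2h\le4$, $c^2\le1$ and $\kappa\le1$. Thus the symbol of $R$ satisfies
\begin{equation}\label{eq:Rk}
R_1\le s^2\Theta,\qquad R_k\le\min\big\{2h[\Theta+(k+1)\kappa],\ 1+4k\big\}\quad(k\ge3).
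\end{equation}
For even $\eta$, write $\|\eta\|_+^2=\sum\max\{R_k,0\}|\eta_k|^2$.

From $Q(c)\le0$ and \eqref{eq:Q2},
\begin{align*}
c^2&\le\tk+0.302\bar x^2p^2+0.324\,p|y|-1.69\,y^2/m\\
&\le(1+0.077m)\kappa+(0.302\bar x^2+0.016m)p^2 .
\end{align*}
By \eqref{eq:known} and \eqref{eq:xbar}, it follows that
\begin{equation}\label{eq:Theta}
\Theta\le(0.1m+2m^2)\kappa .
\end{equation}
If $\Theta>0$, then $\kappa<c^2\le p^2$, and \eqref{eq:p} gives $\Theta\le0.342m$. In all cases, therefore,
\begin{equation}\label{eq:Phiplus}
\|\Phi\|_+^2\le\Theta+\tfrac{13}{27}S\le0.38m\le0.4W .
\end{equation}

Next, Lemma \ref{lem:inv}, \eqref{eq:ymin} and \eqref{eq:rnorm} give
\begin{align*}
|\chi_1|&\le0.6p+0.3\sqrt\tau\,\|r\|\le0.762\,p,\\
Y:=\sum_{k\ge3}(k+1)\chi_k^2&\le\Big(0.6p\sqrt{4S/27}+0.4\|r\|\Big)^2\le0.48\,mp^2 .
\end{align*}
Hence $\|\chi\|^2\le\chi_1^2+Y/4\le0.71p^2$. Using \eqref{eq:Rk}, \eqref{eq:Theta} and \eqref{eq:p} in turn,
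\begin{align*}
s^2\|\chi\|_+^2&\le4h^2\big(\Theta\|\chi\|^2+\kappa Y\big)\\
&\le4h^2\kappa\big[0.71(0.1mp^2+2m^2p^2)+0.48mp^2\big]\le0.68\,\kappa h^2 .
\end{align*}
Together with \eqref{eq:Phiplus}, this yields
\[
\ip\eta{R\eta}\le\tfrac54s^2\|\chi\|_+^2+5|z|^2\|\Phi\|_+^2\le0.85\,\kappa h^2+2W|z|^2 .
\]

Since $\tk\ge0.923\kappa$, the identity \eqref{eq:key} gives $\ip\phi{\K\phi}\le0$ for every $z$. Moreover, $\ip\Phi{\K\Phi}\le-2W+0.4W<0$. The form of $\K$ is thus non-positive on the two-dimensional space spanned by $\psi+s\chi$ and $\Phi$. By the min-max principle, $\lambda_2(c\sin q,q)\le0$ for every $q$. Lemmas \ref{lem:count} and \ref{lem:bloch} complete the proof of (a). \qed

\section{Stability regions and comparison with numerical results}\label{sec:diag}

In this section, stability refers to the infinite chain unless a ring is mentioned.

\subsection{Dependence on the coupling}

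For $0<\alpha<\pi/2$, the two conditions in part (c) of the theorem are $\ee\le\ee_-$ and $\ee\ge\ee_+$, where
\[
\ee_-=\frac{\omega^2\cos\alpha}{\sin^2\alpha},\qquad
\ee_+=\frac{(5\omega^2-4)\cos\alpha}{(1-\cos\alpha)(1+9\cos\alpha)} .
\]
Each of the inequalities $\ee_\pm<\ee_c$ is equivalent to $(\omega^2+1)\cos\alpha<\omega^2-1$, that is, to $\omega\tan(\alpha/2)>1$. We obtain the following classification.

\begin{corollary}
Let $\omega>1$, $\pi/3\le\alpha\le\pi$ and $0<\ee<\ee_c$.
\begin{enumerate}
\item[(i)] If $\alpha\ge\pi/2$, the phonobreather is unstable for all $\ee$.
\item[(ii)] If $\alpha<\pi/2$ and $\omega\tan(\alpha/2)\le1$, it is stable for all $\ee$.
\item[(iii)] If $\alpha<\pi/2$ and $\omega\tan(\alpha/2)>1$, then $\ee_-<\ee_+<\ee_c$. The phonobreather is stable for $\ee\le\ee_-$ and unstable for $\ee\ge\ee_+$. In between, it is stable exactly when $\Delta\le0$.
\end{enumerate}
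For $0<\alpha<\pi/3$, the stability conclusions in (ii) and (iii) hold at the couplings that satisfy \eqref{eq:NR}.
\end{corollary}

Cases (i) and (ii) confirm the observation (N1), while case (iii) shows that it does not hold in general. For example, take $\omega=3$ and $\alpha=\pi/3$, so that $\ee_c=8$. The phonobreather is stable for $0<\ee\le6$ and unstable for $82/11\le\ee<8$. The stable example of \cite{CAR}, $\omega=2$ and $\alpha=\pi/4$, has $\omega\tan(\alpha/2)<1$. Our theorem proves its stability for $\ee\le2.67$.

At $\ee=\ee_c$, the equality $\omega\tan(\alpha/2)=1$ marks the inflection point of the phonon dispersion curve. This is where small-amplitude modulation theory \cite{Whitham} places the onset of instability. The corollary shows that the same equality decides whether the entire branch is stable.

\subsection{The phase difference $\alpha=\pi/2$}

By the corollary, these phonobreathers are unstable at every frequency and every positive coupling. At low coupling, the same is true on rings of any length.

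\begin{proposition}
For each $\omega>1$ there is an $\ee_0>0$ such that the phonobreather with $\alpha=\pi/2$ and $0<\ee<\ee_0$ is unstable on every ring with $N\in4\mathbb N$.
\end{proposition}

\begin{proof}
Here $\cos k\alpha=0$ for odd $k$, so $\tk=0$, and \eqref{eq:expand} depends on $q$ only through $\varsigma=\delta\sin q$. The eigenvalue $\lambda_2$ is analytic near $(\sigma,\varsigma)=(0,0)$ and continuous in $\ee\in[0,\ee_c/2]$. By Lemma \ref{lem:Q}, with $p=\delta$, the quadratic part of $\nu\lambda_2$ is at least $\varsigma^2/5$, and its $\sigma^2$ coefficient is at least $2$. The implicit function argument used for (b) therefore gives non-real roots for $0<|\varsigma|\le\varsigma_0$, with $\varsigma_0$ independent of $\ee$. It suffices to take $\delta<\varsigma_0$ and $q=2\pi/N$.
\end{proof}

Thus (N2) does not hold for infinitesimal coupling. Stability on a short ring at larger coupling is not excluded.

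The band data of \cite{CAR} provide an independent check. To leading order in $\ee$, the maximum of the band $E=-\omega^2\lambda_2$ is
\[
E_{\max}=-C\,\frac{\ee^2\sin^2q}{\omega^2},\qquad C=\frac{\min Q}{\nu p^2}.
\]
For $\omega=2$, Lemma \ref{lem:Q} gives $0.25<C\le0.85$. The fits reported there for $N=20$ are $-0.015509\,\ee^2$ and $-0.056476\,\ee^2$. With $q=\pi/10$ and $q=\pi/5$, both correspond to $C\approx0.65$.

\subsection{The non-resonance condition}

Part (a) of the theorem is false without a restriction such as \eqref{eq:NR}. For $\alpha=0$, the solution is the orbit of an isolated oscillator, a cn function of modulus $\varkappa$ with $\varkappa^2<\frac12$ \cite{CAR}. It has $\Delta<0$ for all $\ee>0$, since $\A_{\omega\alpha}=0$ and $\A_{\alpha\alpha}<0<\A_{\omega\omega}$. After a rescaling of time, the mode $q$ obeys the Lam\'e equation
\[
\xi''+(H-6\varkappa^2\,\mathrm{sn}^2)\,\xi=0,\qquad H=1+4\varkappa^2+4\ee(1-2\varkappa^2)\sin^2(q/2).
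\]
This equation has the instability interval $4+\varkappa^2<H<2(1+\varkappa^2)+2\sqrt{1-\varkappa^2+\varkappa^4}$ \cite{Ince}. The wave is therefore unstable for $4\ee>3(1-\varkappa^2)/(1-2\varkappa^2)$. As $\omega\to1$, we have $\varkappa\to0$ and this threshold tends to $4\ee=3$. Condition \eqref{eq:NR}, which reads $4\ee\le\omega^2+2$, is sharp in that limit.

\section{Conclusions}\label{sec:conc}

We have proved a necessary and sufficient condition for the spectral stability of phonobreathers in the hard $\phi^4$ chain, with no smallness assumption on the amplitude. It holds along the whole branch when $\alpha\ge\pi/3$, and under \eqref{eq:NR} otherwise. In this range, stability against long perturbations implies stability against all perturbations, on chains of any length. The low-coupling rule of \cite{CAR} is recovered with explicit bounds on the coupling. The degenerate phase difference $\pi/2$ is unstable, and waves with $\alpha<\pi/2$ can lose their stability before the branch ends.

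Several questions remain open. We have not shown that $\Delta$ changes sign only once between $\ee_-$ and $\ee_+$, nor classified the resonances that occur when \eqref{eq:NR} fails. Nonlinear stability has not been addressed. The Morse potential is not covered either, because our proof uses the absence of even harmonics and the identity $K\Phi=-2M\Phi$.

\appendix
\section{Continuation up to the critical coupling}

Here we prove Proposition \ref{prop:ex}. Write $\Phi=\cos\theta+w$, with $w=\sum_{k\ge3}b_k\cos k\theta$, and let $F_k$ be the cosine coefficients of $\Phi^3$. The equation $MU=U^3$ is equivalent to $a^2=m/F_1$ together with
\[
b_k=T_k(b):=\frac{m}{m_k}\,\frac{F_k}{F_1}\qquad(k\ge3).
\]
By \eqref{eq:mk}, $0<m/m_k\le k^{-2}$. We use the $\ell^1$ norm of the cosine coefficients, which is submultiplicative, and the closed convex set
\[
\mathcal B=\Big\{b_k\ge0,\quad b_3\le0.05,\quad\sum_{k\ge5}b_k\le0.004\Big\}.
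\]

On $\mathcal B$, all the $F_k$ are non-negative and $\|w\|_1\le0.054$. The terms $3w^2\cos\theta+w^3$ have norm below $0.009$. For the remaining terms we use $\cos^3\theta=\frac34\cos\theta+\frac14\cos3\theta$ and
\[
3\cos^2\theta\cos k\theta=\tfrac34\cos(k-2)\theta+\tfrac32\cos k\theta+\tfrac34\cos(k+2)\theta .
\]
They give
\[
\tfrac34(1+b_3)\le F_1\le1.054^3,\qquad F_3\le0.262+1.5\,b_3,\qquad\sum_{k\ge5}F_k\le0.0585 .
\]
Consequently,
\begin{equation}\label{eq:Fk}
F_3/F_1\le0.43,\qquad\sum_{k\ge5}F_k/F_1\le0.08 .
\end{equation}
Dividing these bounds by $9$ and $25$ shows that $T$ maps $\mathcal B$ into itself.

A variation $\dot b$ produces a variation $\dot F$ with $\|\dot F\|_1\le3(1.054)^2\|\dot b\|_1$. Therefore
\[
\|\dot T\|_1\le\frac1{F_1}\Big(\frac19\sum_{k\ge3}|\dot F_k|+0.054\,|\dot F_1|\Big)\le\frac49(1.054)^2\|\dot b\|_1\le\frac12\|\dot b\|_1 .
\]
The map $T$ is thus a contraction, uniformly in the parameters, and its fixed point depends continuously on them. The solution is smooth, because $M^{-1}$ gains two derivatives. Property (i) follows from the bounds on $F_1$. Property (ii) follows from \eqref{eq:Fk}, since $f_k=F_k/F_1$.

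For (iii), note the pointwise bound $3U^2\le4m\Phi^2\le m(4\cos^2\theta+0.45)$. In terms of the complex Fourier coefficients $\hat\phi_k$, the mean of $4\cos^2\theta\,|\phi|^2$ is at most
\[
2\sum|\hat\phi_k|^2+2\sum|\hat\phi_k||\hat\phi_{k+2}| .
\]
Positive and negative harmonics are not coupled, because $\ell\ge2$. For the two products that involve $|k|=\ell$, we use
\[
2|\hat\phi_{\pm\ell}||\hat\phi_{\pm(\ell+2)}|\le\tfrac12|\hat\phi_{\pm\ell}|^2+2|\hat\phi_{\pm(\ell+2)}|^2 ,
\]
and we bound each of the others by the sum of the two squares. The resulting coefficient is $2.5$ for $|k|=\ell$ and at most $5$ for $|k|>\ell$. Adding $0.45$ gives (iii). \qed

\end{document}
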